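\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Si}{\Sigma}
\newcommand{\mff}{\mathcal{F}}
\newcommand{\ms}{\mathbf{M}}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\w}{\wedge}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\reg}{\operatorname{Reg}}
\newcommand{\vol}{\operatorname{vol}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}[lem]{Fact}
\newtheorem{assump}[lem]{Assumption}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{definition}
\newtheorem{ques}{Question}

\title[Fractal singular sets: a short proof]{Area-minimizing submanifolds with fractal singular sets on almost any manifold: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

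\begin{document}
\begin{abstract}
Zhenhua Liu proved that a non-zero homology class with a connected embedded representative contains, for a suitable smooth metric, an area-minimizing current whose singular strata are prescribed closed sets. We give a short proof of the full theorem. All the singularities are created by replacing one disk of the representative with an explicit graph. The calibration is then obtained from de Rham theory, and the metric from a partition of unity.
\end{abstract}
\maketitle

\section{Introduction}
By the work of Federer and Fleming \cite{FF}, area attains its minimum among the integral currents in any integral homology class of a closed Riemannian manifold. Almgren \cite{FA} showed that a $d$-dimensional minimizer is smooth away from a closed set of Hausdorff dimension at most $d-2$. He also asked how irregular this set can be \cite[Problem 5.4]{GMT}.
\begin{ques}
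Can the singular set of an area-minimizing current be of Cantor type, perhaps with fractional Hausdorff dimension?
\end{ques}
For smooth metrics the answer is yes. Simon \cite{LSfr} constructed stable minimal hypersurfaces with prescribed singular sets, and Liu \cite{ZLs} recently verified that they are area-minimizing. In higher codimension, Liu gave calibrated examples on special manifolds \cite{ZLa} and then transplanted them to general manifolds \cite{ZLp,ZLb}. Our purpose is to give a simpler proof of the main theorem of \cite{ZLb}. We first fix the terminology and the hypotheses.

For an area-minimizing current $T$, let $\mathcal S_jT$ be the set of points of $\supp T$ at which no tangent cone is invariant under a $(j+1)$-dimensional space of translations, and put $\mathcal S_{-1}T=\emptyset$.
\begin{defn}
The $j$-th stratum of the Almgren stratification of $T$ is $\mathcal S_jT\setminus\mathcal S_{j-1}T$. A closed connected $n$-manifold is called Nash-Kuiper if it embeds smoothly in $\R^{n+1}$.
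\end{defn}
\begin{assump}\label{assumpf}
The singular data are:
\begin{itemize}
\item integers $d\ge2$ and $c\ge3$;
\item a finite family $\mff$ of Nash-Kuiper manifolds of distinct dimensions, with $d-c+1\le\dim N\le d-2$ for every $N\in\mff$;
\item a closed subset $K_N\subset N$ for every $N\in\mff$.
\end{itemize}
\end{assump}
\begin{assump}\label{assumpm}
The ambient data are:
\begin{itemize}
\item a compact smooth $(d+c)$-manifold $M$, not necessarily orientable;
\item a closed connected oriented embedded $d$-dimensional submanifold $\Si$ of the interior of $M$, with $[\Si]\ne0$ in $H_d(M,\Z)$.
\end{itemize}
\end{assump}
The condition $[\Si]\neq0$ is tacit in \cite{ZLb}. It cannot be dropped, since the only minimizer in the zero class is the zero current. Torsion classes are allowed.

\begin{thm}[{Liu \cite[Theorem 4]{ZLb}}]\label{thmi}
Under Assumptions \ref{assumpf} and \ref{assumpm}, there are pairwise disjoint embeddings of the manifolds $N\in\mff$ in $M$, a smooth metric $g$ on $M$, and an integral current $T$ that is area-minimizing in $[\Si]$, with the following properties.
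\begin{enumerate}
\item $T$ is the image of a connected $d$-manifold under a smooth immersion.
\item $\sing T$ is the disjoint union $\bigcup_{N\in\mff}K_N$, and $\reg T$ is connected.
\item For every $N\in\mff$, the $(\dim N)$-th stratum of $T$ equals $K_N$.
\item If $[\Si]$ is not torsion, then $T$ is calibrated by a smooth form on $(M,g)$.
\end{enumerate}
\end{thm}
Our proof gives slightly more. The manifold in (1) is $\Si$ itself, and the immersion is regularly homotopic to the inclusion. Moreover, the Nash-Kuiper condition is used only to embed $N$ in $\R^d$ with trivial normal bundle.

\subsection{Brief recall of earlier work}
The proof in \cite{ZLb} starts from the calibrated cycles of \cite{ZLa}, which lie in products of $N$ with tori. These products are embedded in $M$, thickened, and attached to a neighborhood of $\Si$ by boundary connected sums. The cycles are attached to $\Si$ by necks. Along each neck, forms and metrics are interpolated over twenty regions, following the gluing method of Zhang \cite{YZa,YZj}. Finally, a neighborhood of the new cycle with cyclic $d$-th homology is found by triangulation, so that Zhang's extension theorems apply.

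We keep several ideas from the literature, and reprove them in the form we need.
\begin{itemize}
\item The model at the singular set (Section \ref{secmodel}) is a local version of Liu's \cite{ZLa}. The inequality behind it, Lemma \ref{lemtwo}, is of the type proved by Dadok, Harvey and Morgan \cite[Lemma 2.1]{DHM}.
\item Choosing the form before the metric is the scheme that Tasaki \cite{HT}, building on Sullivan \cite{DS}, used for smooth submanifolds. The linear algebra it needs, Lemma \ref{lemreg}, is due to Harvey and Lawson \cite{HLf}.
\item The convexity in Lemma \ref{lemconv} appears in Zhang \cite[Theorem 3.2]{YZd}, who notes that it simplifies his gluing. Lemma \ref{lemext} is a variant of his theorem on extending a calibration from a neighborhood of the singular set \cite[Theorem 4.6]{YZa}.
\item The confinement argument for torsion classes (Section \ref{sectors}) is also Zhang's \cite[Section 4]{YZj}.
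\end{itemize}

\subsection{Sketch of proof}
The main simplification is that nothing has to be attached to $\Si$. In polar coordinates, a flat piece of $\Si$ looks like two parallel planes. We push one of them onto the other, as in the finger move of differential topology. A single formula, \eqref{equ}, makes them meet exactly along $\bigcup K_N$, in the position of Liu's model. The new cycle stays in a tubular neighborhood of $\Si$, whose homology is already known.

Next we correct a closed form by two exact forms, so that it equals the model calibration near the singular set and restricts to the volume form of the whole cycle. Once the form is fixed, the conditions on the metric are pointwise and convex, so it is enough to meet them locally. One comass inequality does this at both the singular and the regular points.

Thus the tori, the necks, the boundary connected sums, the interpolation by regions and the triangulation all disappear. In particular we neither use nor reprove the connected sum theorem \cite[Theorem 3]{ZLb}. Besides textbook differential topology, we quote only the classical Fact \ref{fctgmt}.

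\subsection{Overview of the paper}
Section \ref{secpre} contains definitions and three lemmas on comass. Section \ref{secimm} constructs $T$ and calibrates it near its singular set. Section \ref{secext} extends the calibration, and Section \ref{secpf} proves Theorem \ref{thmi}.

\section{Basic definitions and preliminaries}\label{secpre}
\subsection{Currents and calibrations}
All metrics and forms are smooth, currents have compact support, and $\ms_g$ is mass in the metric $g$. An integral cycle is \emph{area-minimizing} if it has least mass in its integral homology class. A point of $\supp T$ lies in $\reg T$ if near it $T$ is a multiple of an embedded submanifold, and in $\sing T$ otherwise.

The \emph{comass} of a $d$-form $\phi$ is the supremum of $|\phi(v_1,\dots,v_d)|$ over orthonormal $v_1,\dots,v_d$. At each point it is bounded by the Riemannian length $|\phi|$. A \emph{calibration} is a closed form of comass at most $1$. It \emph{calibrates} an oriented immersed submanifold $T$ if it pulls back to the induced volume form. In that case every cycle $S$ homologous to $T$ satisfies $\ms(T)=T(\phi)=S(\phi)\le\ms(S)$, so $T$ is area-minimizing \cite{HL}.

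\begin{fact}\label{fctgmt}
Let $(M,h)$ be a closed Riemannian manifold.
\begin{enumerate}
\item Integral currents compute the integral homology of $M$ and of its open subsets. Each class in $H_d(M,\Z)$ contains an area-minimizing cycle \cite{FF}, \cite[4.4, 5.1.6]{HF}.
\item For each $r>0$ there is $\delta>0$ with the following property. If a $d$-dimensional integral cycle $S$ is stationary in a ball $B_r(q)$ with $q\in\supp S$, then $S$ has mass at least $\delta$ in $B_r(q)$. This is the standard consequence of the monotonicity formula \cite[\S17]{LS}.
\end{enumerate}
\end{fact}

\subsection{Three lemmas about comass}
\begin{lem}\label{lemtwo}
Let $E$ be a $2$-plane in a Euclidean space, and let $a,b$ be the covectors dual to an orthonormal basis of $E$. Let $\psi$ be a $d$-covector that vanishes whenever one of its arguments lies in $E$, and let $\eta$ be a $(d-2)$-covector. If $|\psi|,|\eta|\le1$, then $\psi+a\w b\w\eta$ has comass at most $1$.
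\end{lem}
\begin{proof}
Every $d$-plane has an orthonormal basis $v_1,\dots,v_d$ with $v_3,\dots,v_d\in E^\perp$. For $i=1,2$, write $\cos\vartheta_i$ and $\sin\vartheta_i$ for the lengths of the projections of $v_i$ to $E^\perp$ and $E$. Then
\[
|(\psi+a\w b\w\eta)(v_1,\dots,v_d)|\le\cos\vartheta_1\cos\vartheta_2+\sin\vartheta_1\sin\vartheta_2\le1.\qedhere
\]
\end{proof}

\begin{lem}\label{lemreg}
Let $R$ be an oriented embedded $d$-dimensional submanifold of a $(d+c)$-manifold $W$, and let $\gamma$ be a metric on $R$. Suppose that a $d$-form $\phi$ on $W$ restricts to the volume form of $\gamma$. Then each point of $R$ has a neighborhood in $W$ with a metric that induces $\gamma$ on $R$ and gives $\phi$ comass at most $1$.
\end{lem}
\begin{proof}
Extend a positive $\gamma$-orthonormal frame to vector fields $e_1,\dots,e_d$ near the point. The function $\phi(e_1,\dots,e_d)$ equals $1$ on $R$. After dividing $e_1$ by it, we may assume that it equals $1$ everywhere. The $1$-forms
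\[
e^i=\phi(e_1,\dots,e_{i-1},\,\cdot\,,e_{i+1},\dots,e_d),\qquad 1\le i\le d,
\]
satisfy $e^i(e_j)=\delta_{ij}$. Take a local frame $e_{d+1},\dots,e_{d+c}$ of their common kernel. In the coframe dual to $e_1,\dots,e_{d+c}$ we have
\[
\phi=\psi+\sum_I\phi_Ie^I,\qquad \psi=e^1\w\dots\w e^d.
\]
Every multi-index $I$ in the sum has at least two entries larger than $d$, because a coefficient with exactly one such entry $j$ has the form $\pm e^i(e_j)=0$.

Multiplying $e_{d+1},\dots,e_{d+c}$ by a small constant, we arrange $\sum|\phi_I|\le1$ near the point. Declare the resulting frame orthonormal. This metric induces $\gamma$ on $R$. At each point, $\phi$ is a convex combination of $\psi$ and the covectors $\psi\pm e^I$, all of which have comass at most $1$ by Lemma \ref{lemtwo}.
\end{proof}

\begin{lem}\label{lemconv}
If a $d$-covector $\phi$ has comass at most $1$ for each of the inner products $g_1,\dots,g_m$, then the same holds for every convex combination $g=\sum\rho_jg_j$.
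\end{lem}
\begin{proof}
Let $v_1,\dots,v_d$ be $g$-orthonormal. Hadamard's inequality and the inequality of arithmetic and geometric means give, for each $j$,
\[
|\phi(v_1,\dots,v_d)|^{2/d}\le\prod_{i=1}^d g_j(v_i,v_i)^{1/d}\le\frac1d\sum_{i=1}^d g_j(v_i,v_i).
\]
The average of the right side with weights $\rho_j$ is $1$.
\end{proof}

\section{Adding singular sets}\label{secimm}
Fix an open tubular neighborhood $U$ of $\Si$. This section proves the following lemma.
\begin{lem}\label{lemimm}
There are an open set $O\subset U$ diffeomorphic to $\R^{d+c}$, disjoint embeddings of the manifolds $N\in\mff$ in $O$, and an immersion $\iota:\Si\to U$, regularly homotopic in $U$ to the inclusion, such that $T=\iota_*\Si$ and $K=\bigcup_{N\in\mff}K_N$ satisfy the following.
\begin{enumerate}
\item The set $\Si^\circ=\Si\setminus\iota^{-1}(K)$ is non-empty and connected, and $\iota$ embeds it properly in $U\setminus K$.
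\item Near each point of $K_N$, the current $T$ is the sum of two embedded sheets, whose tangent planes at that point intersect in dimension $\dim N$.
\item On some open set $W_0$ with $K\subset W_0\subset O$, there are a metric $g_0$ and an exact calibration $\ed\sigma$ that calibrates $T$ in $W_0$.
\end{enumerate}
\end{lem}

\subsection{A chart with two parallel sheets}
Take a chart in $U$ with coordinates $(\xi,w)\in\R^d\times\R^c$ in which $\Si=\{w=0\}$. Introduce polar coordinates
\[
(\xi_1,w_1)=(r\cos\vartheta,r\sin\vartheta),\qquad r>0,\quad-\tfrac\pi2<\vartheta<\tfrac{3\pi}2,
\]
and let $O$ be the part of the chart on which they are defined. In $O$, the equation $w_1=0$ means $\vartheta\in\{0,\pi\}$. Choose a diffeomorphism $\Theta:(-\frac\pi2,\frac{3\pi}2)\to\R$ with $\Theta(0)=0$ and $\Theta(\pi)=1$, and replace $\xi_1,w_1$ by $\log r,\Theta(\vartheta)$. In the new coordinates,
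\[
O=\R^d\times\R^c,\qquad \Si\cap O=\R^d\times\{0,\ee\},\qquad \ee=(1,0,\dots,0).
\]

\subsection{Replacing one sheet with a graph}
Let $N\in\mff$ and put $k=d-\dim N$. Assumption \ref{assumpf} says that $2\le k\le c-1$. A closed hypersurface of Euclidean space is two-sided, so $N\subset\R^{\dim N+1}\subset\R^d$ has trivial normal bundle. After translations, the manifolds $N$ therefore have disjoint tubular neighborhoods $V_N\cong N\times\R^k$ in $\R^d$. We regard $N$ as a submanifold of the sheet $\R^d\times\{0\}$.

For each $N$, choose a smooth function $f:N\to[0,\infty)$ with zero set $K_N$ \cite[Theorem 2.29]{JL}, and a compactly supported smooth $\chi:\R^k\to[0,1]$ that equals $1$ on the open unit ball $D$. Split $\R^c=\R^{c-k}\times\R^k$. Since $c-k\ge1$, the vector $\ee$ lies in the first factor. Define $u:\R^d\to\R^c$ by
\begin{equation}\label{equ}
u(p,s)=\Big(\big(1-\chi(s)+\chi(s)f(p)\big)\ee,\ \chi(s)s\Big),\qquad (p,s)\in N\times\R^k\cong V_N,
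\end{equation}
and by $u=\ee$ outside $\bigcup V_N$. Then $u$ is smooth and equals $\ee$ outside a compact set. The first component of \eqref{equ} vanishes exactly when $\chi(s)=1$ and $f(p)=0$, and in that case the second component is $s$. Hence $u^{-1}(0)=K$.

Set $\iota(q,\ee)=(q,u(q))$ on the sheet $\R^d\times\{\ee\}$, and let $\iota$ be the inclusion on the rest of $\Si$. This is an immersion, and the graphs of $(1-\lambda)\ee+\lambda u$, $0\le\lambda\le1$, give the regular homotopy.

The set of double points of $\iota$ is $K$. So $\iota:\Si^\circ\to U\setminus K$ is a proper injective immersion, hence an embedding. The set $\iota^{-1}(K)$ lies in the disjoint union of the closed submanifolds $N\times\{0,\ee\}$ of $\Si$, which have codimension at least $2$. The complement of that union is connected and dense in $\Si$, so the larger set $\Si^\circ$ is connected. This proves (1).

\subsection{Calibrating near the singular set}\label{secmodel}
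Fix $N$ and let $(t,y)$ be the coordinates on $\R^{c-k}\times\R^k$. On $V_N\times\R^c$ use the coordinates $(x,y,z)$, where
\[
x=s-y\in\R^k,\qquad z=(p,t)\in Z=N\times\R^{c-k}.
\]
For $|s|<1$ we have $u(p,s)=(f(p)\ee,s)$. In this region the two sheets of $T$ are therefore
\[
D\times\{0\}\times A\qquad\text{and}\qquad\{0\}\times D\times B,
\]
where $A=N\times\{0\}$ and $B=\{(p,f(p)\ee):p\in N\}$ are submanifolds of $Z$. Orient $A$ and $B$ so that the product orientations are those of $T$. (If $N$ is a point, an orientation is a sign.) Since $f\ge0$, we have $\ed f=0$ on $K_N$. So at a point of $K_N$ the submanifolds $A$ and $B$ have the same tangent space, and this space is the intersection of the tangent planes of the two sheets. This proves (2).

Fix a metric $g_Z$ on $Z$. Let $\Pi_A,\Pi_B$ be the nearest point projections of tubular neighborhoods of $A,B$. On the intersection $Z_0$ of these neighborhoods, put
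\[
\alpha=\Pi_A^*\vol_A,\qquad\beta=\Pi_B^*\vol_B.
\]
Both forms are closed and nowhere zero. Along $A$ the differential of $\Pi_A$ is an orthogonal projection, so $|\alpha|=1$ on $A$. Likewise $|\beta|=1$ on $B$. On the neighborhood $W_N=\{|s|<1,\ z\in Z_0\}$ of $K_N$, define
\begin{align*}
g_0&=|\alpha|^{2/k}\sum_{i=1}^k\ed x_i^2+|\beta|^{2/k}\sum_{i=1}^k\ed y_i^2+g_Z,\\
\phi_0&=\ed x_1\w\dots\w\ed x_k\w\alpha+\ed y_1\w\dots\w\ed y_k\w\beta.
\end{align*}
The form $\phi_0$ is exact, because $\alpha$ and $\beta$ are closed. Each of its two summands has $g_0$-length $1$. As $k\ge2$, Lemma \ref{lemtwo} applies with $E=\operatorname{span}(\partial_{y_1},\partial_{y_2})$ and with the first summand as $\psi$. Thus $\phi_0$ is a calibration.

On the first sheet, $g_0$ induces $\sum\ed x_i^2+g_Z|_A$, and $\phi_0$ restricts to its volume form $\ed x_1\w\dots\w\ed x_k\w\vol_A$. The same argument applies to the second sheet. The sets $W_N$ are disjoint, so (3) holds with $W_0=\bigcup W_N$. This completes the proof of Lemma \ref{lemimm}.\qed

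\section{Extending the calibration}\label{secext}
We keep the notation of Lemma \ref{lemimm}.
\begin{lem}\label{lemext}
Let $W$ be an open subset of the interior of $M$ that contains $U$. If $[T]\ne0$ in $H_d(W,\R)$, then there are a metric $g$ on $W$ and a calibration $\phi$ on $(W,g)$ that calibrates $T$.
\end{lem}
To begin the proof, take any metric on $W$ that equals $g_0$ near $K$. Let $\gamma$ be its pullback to $\Si$ under $\iota$, and let $\mu$ be the volume form of $\gamma$.

\subsection{The form}
By de Rham's theorem, there is a closed $d$-form $\omega$ on $W$ with $\int_\Si\iota^*\omega=\int_\Si\mu$. On $O\cong\R^{d+c}$ write $\omega=\ed\tau$. Choose $\kappa\in C_c^\infty(W_0)$ equal to $1$ near $K$. Then
\[
\omega'=\omega+\ed\big(\kappa(\sigma-\tau)\big)
\]
equals $\ed\sigma$ near $K$. By Lemma \ref{lemimm}(3), the form $\mu-\iota^*\omega'$ vanishes near $\iota^{-1}(K)$, so it has compact support in $\Si^\circ$. Its integral is zero by Stokes' theorem.

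On a connected oriented manifold, a compactly supported form of top degree with integral zero has a compactly supported primitive \cite[Theorem 17.30]{JL}. Hence $\mu-\iota^*\omega'=\ed\zeta$, with $\zeta$ compactly supported in $\Si^\circ$. Since $\iota$ embeds $\Si^\circ$ properly in $W\setminus K$, we can write $\zeta=\iota^*\tilde\zeta$, with $\tilde\zeta$ compactly supported in $W\setminus K$. The closed form $\phi=\omega'+\ed\tilde\zeta$ satisfies
\begin{equation}\label{eqphi}
\iota^*\phi=\mu\ \text{ on }\Si,\qquad\phi=\ed\sigma\ \text{ near }K.
\end{equation}

\subsection{The metric}
Call a metric on an open subset of $W$ \emph{adapted} if it pulls back to $\gamma$ under $\iota$ and gives $\phi$ comass at most $1$. Every point of $W$ has a neighborhood with an adapted metric:
\begin{itemize}
\item at a point of $K$, take $g_0$, by the second equation in \eqref{eqphi};
\item at a point of $\iota(\Si^\circ)$, apply Lemma \ref{lemreg}, by the first equation in \eqref{eqphi};
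\item at a point outside $\supp T$, take a large constant multiple of any metric.
\end{itemize}
Combine these metrics $g_j$ into $g=\sum\rho_jg_j$ by a subordinate locally finite partition of unity. Then $\iota^*g=\gamma$, and $\phi$ has comass at most $1$ by Lemma \ref{lemconv}. Since $\iota^*\phi=\mu$, the form $\phi$ calibrates $T$. This proves Lemma \ref{lemext}.\qed

\section{Proof of Theorem \ref{thmi}}\label{secpf}
We may assume that $M$ is closed. Indeed, if $M$ has boundary, it is a retract of its double, so its homology injects into that of the double. We can then work in the double with $U\subset M$, and restrict the metric and the form to $M$.

Let $T$ be given by Lemma \ref{lemimm}. It represents $[\Si]$ both in $U$ and in $M$.

\subsection{The singular set}
Conclusion (1) holds by construction. By Lemma \ref{lemimm}(1), the set $\supp T\setminus K$ is connected and consists of regular points, at which the tangent cone is a $d$-plane. By Lemma \ref{lemimm}(2), the unique tangent cone at a point of $K_N$ is the sum of two distinct $d$-planes, so the point is singular. The translations preserving this cone are exactly those along the intersection of the two planes, which has dimension $\dim N$. Since the dimensions of the manifolds $N$ are distinct, (2) and (3) follow. It remains to find the metric.

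\subsection{Non-torsion classes}
If $[\Si]$ is not torsion, it is non-zero in $H_d(M,\R)$. Lemma \ref{lemext} with $W=M$ gives a metric in which $T$ is calibrated, and hence area-minimizing. This proves the theorem in this case, including (4).

\subsection{Torsion classes}\label{sectors}
Since $U$ deformation retracts to $\Si$, the group $H_d(U,\Z)$ is infinite cyclic with generator $[T]$. So Lemma \ref{lemext} applies with $W=U$, and gives a metric on $U$ and a form $\phi$ on $U$ that calibrates $T$. Choose a metric $h$ on $M$ that agrees with this metric on an open set $U'$ with $\supp T\subset U'\Subset U$.

Choose $r>0$ and a smooth function $\rho:M\to[0,1]$ such that $\rho=0$ on $\supp T$ and $\rho=1$ on the $h$-ball $B_r(q)$ for every $q\notin U'$. Let $\delta$ be the constant of Fact \ref{fctgmt}(2) for $h$ and $r$. Put
\[
g=(1+\lambda\rho)h,\qquad\text{with }\lambda>0\text{ and }(1+\lambda)^{d/2}\delta>\ms_h(T)=\ms_g(T).
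\]
Let $S$ be a $g$-area-minimizing cycle in $[\Si]$. Suppose that $\supp S$ contains a point $q\notin U'$. On $B_r(q)$ the metric $g$ is a constant multiple of $h$, so $S$ is $h$-stationary there. Then $\ms_g(S)\ge(1+\lambda)^{d/2}\delta>\ms_g(T)$, which contradicts the minimality of $S$.

Thus $\supp S\subset U'$, and $[S]=j[T]$ in $H_d(U,\Z)$ for some integer $j$. We have $j\neq0$, because $[S]=[\Si]\ne0$ in $H_d(M,\Z)$. Therefore
\[
\ms_g(S)\ge\ms_h(S)\ge|S(\phi)|=|j|\,T(\phi)\ge\ms_h(T)=\ms_g(T).
\]
So $T$ is area-minimizing in $(M,g)$, and Theorem \ref{thmi} is proved.\qed

\end{document}
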